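\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\mZ{\mathbb{Z}}
\def\mQ{\mathbb{Q}}
\def\mP{\mathbb{P}}
\def\mA{\mathbb{A}}
\def\CO{{\mathcal O}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CW{{\mathcal W}}
\def\CX{{\mathcal X}}
\def\CY{{\mathcal Y}}
\def\CZ{{\mathcal Z}}
\def\Spec{{\rm Spec}}
\def\coker{{\rm coker}}
\def\rHom{{\mathcal H}om}
\def\rExt{{\mathcal E}xt}
\def\MC{{\rm M}^{\rm C}}
\def\MG{{\rm M}^{\rm G}}
\def\beginProof{\par{\bf Proof. }}
\def\endProof{\qed\par\smallskip}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}
\newtheorem{ex}[theor]{Example}

\begin{document}

\title{A converse to the Riemann-Roch theorem\\ for singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
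\maketitle

\begin{abstract}
We show that two projective Gorenstein schemes of the same positive pure dimension can be joined by a chain of flat families of Gorenstein schemes if and only if they have the same Riemann-Roch numbers $\chi(\omega^{\otimes m})$. We establish this over any infinite field, for schemes carrying any number of vector bundles, together with its analogue for Cohen-Macaulay schemes.
\end{abstract}

\tableofcontents

\section{Introduction}

This text determines all the deformation invariants of projective Gorenstein schemes and of projective Cohen-Macaulay schemes. They turn out to be exactly the numbers computed by the Riemann-Roch theorem.

We begin with the background. If $X$ is a smooth projective variety, the Hirzebruch-Riemann-Roch formula expresses $\chi(X,\CO_X)$, and more generally $\chi(X,\omega_X^{\otimes m})$, as a particular combination of Chern numbers. If $X$ is a local complete intersection (lci), all its Chern numbers can still be defined by means of the virtual tangent bundle, and they are constant in flat lci families. For worse singularities there is no virtual tangent bundle, but the Riemann-Roch theorem persists. Baum, Fulton and MacPherson \cite{BFM} attach a Todd class to any projective scheme, and R\"ossler \cite{Ro} gives an intrinsic Riemann-Roch formula for flat and proper morphisms with arbitrary fibres, when $2$ is invertible.

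These constructions produce the Todd class, or its $K$-theoretic counterpart, but not the individual Chern classes. One is led to ask how much more could be achieved. Which other invariants of smooth varieties and vector bundles extend to flat families with singular fibres? We shall prove that there are none, even if one only admits Gorenstein singularities, and even if one allows invariants with values in an arbitrary set.

We need some terminology. Let $k$ be an infinite field of any characteristic. A {\it $d$-scheme} is a non-empty projective Cohen-Macaulay $k$-scheme of pure dimension $d$. It need not be reduced or connected. Fix positive integers $e_1,\dots,e_r$, where $r\geq 0$. A {\it marking} of type $(e_1,\dots,e_r)$ on a scheme is a sequence $E=(E_1,\dots,E_r)$ of vector bundles of ranks $e_1,\dots,e_r$. A {\it tensor monomial} $\rho(E)$ is a finite, possibly empty, tensor product of bundles $\Lambda^j(E_i)$, with repetitions allowed.

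The letter $T$ will always denote an open subscheme of $\mA^1_k$. Consider flat and projective morphisms $\CX\to T$, with a marking on $\CX$, whose fibres are Cohen-Macaulay of pure dimension $n$. We call {\it C-equivalence} the equivalence relation on marked $n$-schemes which is generated by identifying the fibres of such a morphism over any two points of $T(k)$. If we use only morphisms with Gorenstein fibres, we obtain a relation on marked Gorenstein $n$-schemes, which we call {\it G-equivalence}.

\begin{theor}\label{theorMT}
Let $n\geq 1$ and let $(X,E)$ and $(X',E')$ be $n$-schemes with markings of the same type.

{\rm (a)} They are C-equivalent if and only if
$$\chi(X,\rho(E))=\chi(X',\rho(E'))$$
for every tensor monomial $\rho$.

{\rm (b)} Suppose that $X$ and $X'$ are Gorenstein. Then they are G-equivalent if and only if
$$\chi(X,\omega_X^{\otimes m}\otimes\rho(E))=\chi(X',\omega_{X'}^{\otimes m}\otimes\rho(E'))$$
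for every $m\geq 0$ and every tensor monomial $\rho$.
\end{theor}

The conditions are necessary, because Euler characteristics are locally constant in flat proper families and the relative dualising sheaf commutes with base change. This holds over any base. Hence the theorem also shows that nothing changes if $T$ is allowed to be any connected $k$-scheme of finite type.

\begin{cor}\label{corPOL}
Let $n\geq 1$ and consider schemes without marking.

{\rm (a)} The map $X\mapsto\chi(X,\CO_X)$ is a bijection from the set of C-equivalence classes of $n$-schemes to $\mZ$.

{\rm (b)} The map which sends $X$ to the polynomial $P_X(m):=\chi(X,\omega_X^{\otimes m})$ is a bijection from the set of G-equivalence classes of Gorenstein $n$-schemes to the set of integer-valued polynomials $P$ of degree $\leq n$ such that $P(1-m)=(-1)^nP(m)$.
\end{cor}

The polynomials in (b) form a free abelian group of rank $\lfloor n/2\rfloor+1$. By comparison, an lci scheme has one Chern number for each partition of $n$.

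\begin{cor}\label{corCHERN}
Let $c$ be a rational linear combination of Chern numbers, viewed as a function on smooth $n$-schemes, where $n\geq 1$. Then $c$ extends to a function on Gorenstein $n$-schemes which is constant in flat families if and only if it is a linear combination of the $\chi(\omega^{\otimes m})$. It extends to such a function on all $n$-schemes if and only if it is a multiple of $\chi(\CO)$.
\end{cor}

We now give two examples.

\begin{ex}\rm
For a Gorenstein threefold we have
$$P_X(m)=(2m-1)\Big({m(m-1)\over 12}K_X^3-\chi(X,\CO_X)\Big).$$
So all the threefolds with trivial dualising sheaf are G-equivalent to each other. In particular, any Calabi-Yau threefold is G-equivalent to any other, and to an abelian threefold. Similarly, a smooth quadric threefold is G-equivalent to $\mP^1\times\mP^2$.
\end{ex}

\begin{ex}\rm
Noether's formula $c_2=12\chi(\CO)-K^2$ extends the Euler number to Gorenstein surfaces. No deformation invariant extension exists in dimension $n\geq 3$. Indeed, the products of $\mP^{n-3}$ with a smooth quintic threefold and with an abelian threefold both have $P_X=0$, while their Euler numbers are $-200(n-2)$ and $0$.
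\end{ex}

\begin{rem}\rm
The intermediate fibres in our chains are in general non-reduced. In the generality of the theorem this is unavoidable, since $\mP^1$ is equivalent to the disjoint union of $\mP^1$ and an elliptic curve. Also, no polarisation is preserved along a chain, and a marked line bundle need not remain ample. The theorem thus makes no assertion about a fixed Hilbert scheme.
\end{rem}

{\bf Outline of the proof.} There are three steps. We first show that an additive deformation invariant of Cohen-Macaulay {\it sheaves}, which is compatible with finite direct images, is a linear function of Euler characteristics. This rests on a degeneration of the diagonal of projective space. We then show that equivalence classes form a group under disjoint union, so that no stabilisation is required in the theorem. The point here is that any scheme can be deformed until a connected component splits off. We construct such a deformation by hand for $\mP^1$ and transport it to higher dimensions by means of Hilbert schemes of points. These two steps give (a).

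If $X$ is Gorenstein, then $X\sqcup X$ deforms to a double structure on $X$, and such double structures exist on any Cohen-Macaulay scheme. So (a) implies (b) up to $2$-torsion. The possibility of such torsion must be taken seriously, as the parity of theta characteristics illustrates. The third step excludes it. We write $\CO_X$ as the cokernel of a symmetric map on $X\times\mP^1$. Symmetric maps form a vector space, so the class of such a cokernel depends only on the source of the map. This produces an invariant of sheaves in dimension $n+1$, to which the first step applies.

{\bf Structure of the article.} Section \ref{secPRE} collects standard facts. Section \ref{secINV} classifies additive invariants of sheaves, and section \ref{secSPLIT} constructs the deformation which splits off components. Parts (a) and (b) of Theorem \ref{theorMT} are proven in sections \ref{secCM} and \ref{secGOR}. The corollaries are derived in section \ref{secCOR}.

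\begin{rem}\rm
The prototype of Theorem \ref{theorMT} is Hartshorne's connectedness theorem \cite{Ha}. His chains stay inside one projective space, but they pass through schemes with embedded points and give no control over the singularities.

The closest earlier work known to us concerns dimension $0$. Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY} relate finite flat schemes to algebraic $K$-theory, and Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY} relate oriented finite Gorenstein schemes to hermitian $K$-theory. Lemmas \ref{lemREES} and \ref{lemGREES} below are their degenerations of algebras, transposed to Cohen-Macaulay sheaves.

The presentation of self-dual sheaves as cokernels of symmetric maps is classical (see \cite{Be}). Our use of $X\times\mP^1$ is modelled on Wood's theorem $KO\wedge\mathbb{CP}^2\simeq\Sigma^2KU$ in topology. For smooth varieties and double point degenerations in characteristic $0$, the corresponding cobordism groups are computed in \cite{LP} and \cite{LeeP}, and there all Chern numbers survive. Totaro \cite{To} studies a different extension problem for Chern numbers, in which small resolutions take the place of flat families.
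\end{rem}

\begin{rem}\rm
We leave two questions open. Can two connected smooth varieties with the same polynomial $P_X$ be joined through {\it reduced} Gorenstein schemes? And, in the relative setting of \cite{Ro}, is a flat projective Gorenstein morphism $f:Y\to S$ of positive relative dimension determined up to deformation by the classes ${\rm R}^\bullet f_*(\omega_f^{\otimes m})\in K^0(S)$?
\end{rem}

\section{Cohen-Macaulay sheaves}\label{secPRE}

We refer to \cite[chap. 2 and 3]{BH} and \cite[chap. 3]{Co} for the facts recalled before Lemma \ref{lemCOV}.

Let $Z$ be a $d$-scheme. Since $k$ is infinite, any very ample line bundle on $Z$ has the form $g^*\CO(1)$ for a finite morphism $g:Z\to\mP^d$. Such a morphism is flat, and its fibres are Gorenstein if $Z$ is Gorenstein. A coherent sheaf $F$ on $Z$ is maximal Cohen-Macaulay (MCM) if and only if $g_*F$ is locally free. We allow $F$ to vanish on some or all components of $Z$. The associated points of an MCM sheaf are generic points of $Z$. MCM sheaves are stable under extensions, kernels of epimorphisms, and direct images by finite morphisms of $d$-schemes. The functor $\rHom(\cdot,\omega_Z)$ is an exact duality on MCM sheaves. It commutes with finite direct images by means of the trace map.

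Let $\CZ\to T$ be flat and projective and let $F$ be a $T$-flat coherent sheaf on $\CZ$. The conditions that a fibre be Cohen-Macaulay (or Gorenstein) of pure dimension $d$, and that $F$ be MCM on it, are open on $T$. When these conditions hold everywhere, $\omega_{\CZ/T}$ and $\rHom(F,\omega_{\CZ/T})$ are $T$-flat and commute with base change. To produce an equivalence, it is therefore enough to check the conditions on the two fibres of interest. We shall shrink $T$ around these without further comment.

If a coherent sheaf $F$ on $Z$ has a finite increasing filtration $F_\bullet$, then $\bigoplus_iF_it^i$ is a coherent sheaf on $Z\times\mA^1$, which is flat over $\mA^1$. Its fibres at $t=1$ and $t=0$ are $F$ and ${\rm gr}(F)$. We call it the {\it Rees family} of the filtration. If $F$ is an algebra and the filtration is multiplicative, it is a family of algebras.

We shall use the following variant of the splitting principle.

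\begin{lemma}\label{lemCOV}
Let $(Z,E)$ be a marked $d$-scheme and let $N\geq 1$. There is a finite flat morphism $f:Z'\to Z$ with lci fibres, of constant positive degree prime to $N$, such that each $f^*E_i$ has a filtration whose quotients are line bundles.
\end{lemma}

Note that $Z'$ is then a $d$-scheme, and that it is Gorenstein if $Z$ is.

\beginProof By iteration, it suffices to obtain a line bundle quotient of one vector bundle $V$ of rank $e\geq 2$. After a twist, $V$ is globally generated. We then have $\mP(V)\subseteq Z\times\mP^M$, with fibres which are $(e-1)$-planes.

Consider tuples $(\Phi_1,\dots,\Phi_{e-1})$ of forms of degree $a$ on $\mP^M$, and let $\Pi$ be an $(e-1)$-plane over $\bar k$. If the common zero locus of the $\Phi_i$ in $\Pi$ is infinite, then some $\Phi_i$ vanishes on a positive-dimensional component of $\Pi\cap\{\Phi_1=\dots=\Phi_{i-1}=0\}$. This imposes at least $a+1$ conditions on $\Phi_i$. So if $a$ is at least the dimension of the Grassmannian of $(e-1)$-planes, a general tuple has finitely many zeros on every such plane. It cuts out a relative complete intersection $Z'\subseteq\mP(V)$, which is finite and flat of degree $a^{e-1}$ over $Z$. We may choose $a$ prime to $N$.\endProof

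\section{Additive invariants of sheaves}\label{secINV}

We treat two cases simultaneously. In case (C), an {\it admissible pair} $(Z,F)$ consists of a $d$-scheme and an MCM sheaf on it. In case (G), we require in addition that at each generic point $\eta$ of $Z$, the ring $\CO_{Z,\eta}$ is Gorenstein and $F_\eta$ is free (possibly zero). A pair is {\it good} if $F$ is a vector bundle and, in case (G), $Z$ is Gorenstein.

An {\it invariant} of dimension $d$ and of type $(e_1,\dots,e_r)$, with values in an abelian group $A$, is a function $\alpha(Z,F;E)\in A$ of isomorphism classes of marked admissible pairs, with the following properties.

\begin{itemize}
\item[(i)] $\alpha(Z,F\oplus F';E)=\alpha(Z,F;E)+\alpha(Z,F';E)$.
\item[(ii)] If $f:Z'\to Z$ is finite, then $\alpha(Z',F';f^*E)=\alpha(Z,f_*F';E)$ whenever both pairs are admissible.
\item[(iii)] Given a flat projective morphism $\CZ\to T$, a marking on $\CZ$ and a $T$-flat coherent sheaf, $\alpha$ takes the same value on any two admissible fibres over $T(k)$.
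\end{itemize}

Rees families show that $\alpha$ is additive in exact sequences of vector bundles on a given $Z$, when the pairs are good.

\begin{prop}\label{propINV}
Let $\alpha$ be an invariant. There are finitely many tensor monomials $\rho$ and elements $u_\rho\in A$ such that for every marked good pair
\begin{equation}
\alpha(Z,F;E)=\sum_\rho\chi(Z,F\otimes\rho(E))\,u_\rho.\label{eqINV}
\end{equation}
\end{prop}

The proof requires two lemmas. The first describes the standard degeneration of the diagonal.

\begin{lemma}\label{lemDIAG}
Let $\CW\subseteq\mP^d\times\mP^d\times\mA^1$ be defined by $x_iy_j=t^{j-i}x_jy_i$ for $0\leq i<j\leq d$. Then $\CW$ is flat over $\mA^1$ and its fibre at $1$ is the diagonal. Its fibre $W$ at $0$ is a reduced $d$-scheme with components
$$W_j=\{x_0=\dots=x_{j-1}=0,\ y_{j+1}=\dots=y_d=0\}\simeq\mP^{d-j}\times\mP^j\qquad(0\leq j\leq d),$$
and $\CO_W$ has a filtration with quotients $\CO_{W_j}(0,-1)$.
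\end{lemma}

\beginProof For $t\neq0$ the fibre is the graph of $y_i=t^ix_i$. The ideal of $W$ is generated by the squarefree monomials $x_iy_j$ with $i<j$, so $W$ is reduced and has the stated components. For $j\geq 1$, the scheme-theoretic intersection of $W_j$ with $W_0\cup\dots\cup W_{j-1}$ is the divisor $y_j=0$ of $W_j$. Since $\CO_{W_0}(0,-1)$ is trivial, this gives the filtration, and it follows that $W$ is Cohen-Macaulay. Finally,
$$\chi(W,\CO(a,b))=\sum_j{a+d-j\choose d-j}{b-1+j\choose j}={a+b+d\choose d}.$$
So all the fibres have the same Hilbert polynomial, which proves flatness.\endProof

Let $\Lambda_{d,s}$ be the group of polynomials in $\mQ[a_1,\dots,a_s]$ of total degree $\leq d$ which take integral values on $\mZ^s$. The products ${a\choose b}:=\prod_i{a_i\choose b_i}$ with $|b|:=\sum_ib_i\leq d$ form a basis. If $L=(L_1,\dots,L_s)$ are line bundles on a $d$-scheme $Z$ and $F$ is coherent, the function
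$$P_{F,L}(a):=\chi(Z,F\otimes L_1^{\otimes a_1}\otimes\dots\otimes L_s^{\otimes a_s})$$
belongs to $\Lambda_{d,s}$.

\begin{lemma}\label{lemLINE}
Let $\alpha$ be an invariant of dimension $d$ whose markings consist of $s\geq 0$ line bundles. There is a homomorphism $\lambda:\Lambda_{d,s}\to A$ such that $\alpha(Z,F;L)=\lambda(P_{F,L})$ for every marked good pair.
\end{lemma}

\beginProof We first prove the statement for $s\geq 1$ and for markings consisting of very ample bundles. We argue by induction on $s$, for all $d$ and all $\alpha$. Choose a finite morphism $g:Z\to\mP^d$ with $g^*\CO(1)=L_s$.

If $s=1$, then $\alpha(Z,F;L_1)=\alpha(\mP^d,g_*F;\CO(1))$ by (ii). The right-hand side is an additive function of the class of $g_*F$ in $K^0(\mP^d)$, and the Hilbert polynomial identifies $K^0(\mP^d)$ with $\Lambda_{d,1}$.

Let $s>1$. Form $\CZ:=Z\times_{\mP^d}\CW$ using the first projection of $\CW$. Pull back $F,L_1,\dots,L_{s-1}$ from $Z$, and take $\CO(0,1)$ as the last marked bundle. The fibre at $1$ is $(Z,F;L)$. The fibre at $0$ is finite and flat over $W$, with Gorenstein fibres in case (G). It is thus admissible. By Lemma \ref{lemDIAG}, the sheaf on this fibre is filtered by the direct images of the sheaves $F|_{Z_j}\boxtimes\CO(-1)$ on $Z_j\times\mP^j$, where $Z_j$ is the preimage under $g$ of a linear subspace of codimension $j$. These direct images are MCM, and they are free at the generic points. Applying (iii) to $\CZ$ and to the Rees family, and then (i) and (ii), we get
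\begin{equation}
\alpha(Z,F;L)=\sum_{j=0}^d\alpha_j(Z_j,F|_{Z_j};L_1,\dots,L_{s-1}),\label{eqCUT}
\end{equation}
where
$$\alpha_j(Y,G;M):=\alpha\big(Y\times\mP^j,\,G\boxtimes\CO(-1);\,M,\CO_{\mP^j}(1)\big).$$
Each $\alpha_j$ is an invariant of dimension $d-j$, and the pairs $(Z_j,F|_{Z_j})$ are good. By the Koszul resolution, the polynomial attached to $F|_{Z_j}$ is
$$\sum_i(-1)^i{j\choose i}P_{F,L}(a_1,\dots,a_{s-1},-i).$$
This formula defines a homomorphism $\Lambda_{d,s}\to\Lambda_{d-j,s-1}$. The induction hypothesis and \eqref{eqCUT} now give $\lambda$.

We turn to arbitrary line bundles. Define an invariant $\alpha'$ by
$$\alpha'(Z,F;B_1,\dots,B_{s+1}):=\alpha(Z,F;B_1\otimes B_{s+1}^{-1},\dots,B_s\otimes B_{s+1}^{-1}),$$
and let $\lambda':\Lambda_{d,s+1}\to A$ be the homomorphism just constructed for it. Given $(Z,F;L)$, choose an ample line bundle $H$ on $Z$. For $c\in\mZ$, let $P_c\in\Lambda_{d,s+1}$ be the polynomial of $F$ with respect to $(L_1\otimes H^{\otimes c},\dots,L_s\otimes H^{\otimes c},H^{\otimes c})$. Then $\lambda'(P_c)=\alpha(Z,F;L)$ for all $c\gg0$.

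Now $P_c$ is a polynomial of degree $\leq d$ in $c$. So the $(d+1)$-th finite difference of $c\mapsto\lambda'(P_c)$ vanishes, and descending induction on $c$ shows that this function is constant. Since $P_0=P_{F,L}$, the restriction of $\lambda'$ to $\Lambda_{d,s}$ has the required property.\endProof

\beginProof (of Proposition \ref{propINV}). Let $s:=\sum_ie_i$. Grouping $s$ line bundles into blocks of sizes $e_i$ and taking direct sums, we obtain from $\alpha$ an invariant to which Lemma \ref{lemLINE} applies. Let $\lambda$ be the resulting homomorphism and set $v_b:=\lambda({a\choose b})$. The polynomial ${a\choose b}$ is attached to the good pair
\begin{equation}
\big(\mP^{b_1}\times\dots\times\mP^{b_s}\times\mP^{d-|b|},\ \CO(-b_1,\dots,-b_s,0)\big),\label{eqSTD}
\end{equation}
marked by the bundles $\CO(1)$ of the first $s$ factors. Hence $v_b$ is unchanged when the entries of $b$ are permuted within the blocks. Newton's formula gives
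$$\lambda(P_{F,L})=\sum_{|b|\leq d}\chi\Big(Z,F\otimes\prod_i(L_i-1)^{b_i}\Big)v_b.$$
The sum of the products $\prod_i(L_i-1)^{b_i}$ over an orbit of $b$ is an integral polynomial in the elementary symmetric functions of the blocks. This defines elements $u_\rho$ for which \eqref{eqINV} holds whenever the $E_i$ are sums of line bundles. By (iii), applied to the Rees families of the $E_i$, it also holds whenever the $E_i$ are filtered by line bundles.

For general $E$, both sides of \eqref{eqINV} are homomorphisms $K^0(Z)\to A$ in the variable $F$. By (ii), they agree on the subgroup $J$ generated by the classes $f_*M$, where $f:Z'\to Z$ is as in Lemma \ref{lemCOV} and $M$ is a vector bundle on $Z'$. The projection formula shows that $J$ is an ideal. It contains two elements of coprime constant ranks, hence an element of rank $1$. Elements of rank $0$ in $K^0(Z)$ are nilpotent (see \cite[VI, \S 6]{SGA6}), so $J=K^0(Z)$.\endProof

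\section{Splitting off connected components}\label{secSPLIT}

From now on $n\geq 1$.

\begin{prop}\label{propSPLIT}
Any marked $n$-scheme $X$ is C-equivalent to a disjoint union
$$X_1\sqcup(S\times\mP^n)\sqcup(S\times\mP^n),$$
where $X_1$ is a marked $n$-scheme, $S$ is a non-empty finite $k$-scheme, and the marking on $S\times\mP^n$ is trivial. If $X$ is Gorenstein, the same holds with $X_1$ and $S$ Gorenstein and with G-equivalence.
\end{prop}

We start with curves. By a {\it planar family} we mean a flat projective morphism $\CC\to T$, which is \'etale locally on $\CC$ a relative Cartier divisor in a smooth $T$-surface, together with a morphism $\CC\to\mP^1$.

\begin{lemma}\label{lemCURVE}
There is a chain of planar families joining ${\rm Id}:\mP^1\to\mP^1$ to a morphism $C\sqcup\mP^1\sqcup\mP^1\to\mP^1$, where $C\neq\emptyset$ and the last two components are mapped to $0$.
\end{lemma}

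\beginProof We first construct two auxiliary families. Let $x,w,t$ be the coordinates on $\mP^1\times\mA^1\times\mA^1$, viewed as a family of surfaces over the $t$-line. Let $D$ be the divisor $w(w-t)=0$. For $\epsilon\in\{0,1\}$, blow up the two disjoint sections
$$(x,w)=(0,0)\qquad\text{and}\qquad(x,w)=(1,\epsilon t).$$
Let $D^\epsilon$ be the total transform of $D$ minus the two exceptional divisors. This is a relative effective Cartier divisor, which is projective over the $t$-line.

The strict transforms of $x=0$ and $x=1$ meet $D^\epsilon$ in two disjoint sections $\sigma_0,\sigma_1$, along which $D^\epsilon$ is smooth over the $t$-line. For instance, in the chart $x=uw$ the divisor $D^\epsilon$ has the equation $w=t$ near $\sigma_0=\{u=0\}$. The computation at $\sigma_1$ is the same, with $w$ and $w-t$ exchanged if $\epsilon=1$.

The fibres of $(D^0,\sigma_0,\sigma_1)$ and $(D^1,\sigma_0,\sigma_1)$ at $t=0$ coincide, because the centres of the blow-ups coincide there. At $t=1$, each fibre consists of two disjoint projective lines, and each section lies on the line which does not contain the corresponding centre. So for $\epsilon=1$ the two sections lie on different lines, and for $\epsilon=0$ they lie on the same line.

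If $c$ is a smooth rational point of a curve $C$ over $\mP^1$, the blow-up of $C\times\mA^1$ at $(c,0)$ joins $C$ to the curve obtained by attaching a line at $c$. The new line is contracted in $\mP^1$. Apply this to $0\in\mP^1$. Call the new line $R$ and the resulting curve $C_1$. Choose two rational points $c_0,c_1\in R$ which are smooth on $C_1$, and attach lines at these in the same way.

Now glue $C_1\times\mA^1$ to $D^\epsilon$ by identifying $c_i\times\mA^1$ with $\sigma_i$, and map $D^\epsilon$ to $0\in\mP^1$. The gluing creates only nodes, so we obtain two planar families with a common fibre at $t=0$. For $\epsilon=1$, the fibre at $t=1$ is $C_1$ with its two attached lines. For $\epsilon=0$, it has a connected component $\mP^1$ which is mapped to $0$. We repeat the operation with two further points of $R$.\endProof

The next lemma goes back to Altman, Iarrobino and Kleiman \cite{AIK}. We include the argument, because our curves are not reduced.

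\begin{lemma}\label{lemHILB}
Let $\CC\to T$ be a planar family. The relative Hilbert scheme $\CC^{[n]}$ of subschemes of length $n$ is flat and projective over $T$, with lci fibres of pure dimension $n$.
\end{lemma}

\beginProof We may assume that $k$ is algebraically closed. The deformations of a finite subscheme depend only on the completions of $\CC$ at the points of its support, and they decompose according to these points. So we may assume that $\CC$ is a relative divisor in $\mA^2_T$. Then $\CC^{[n]}$ is the zero scheme of a section of a vector bundle of rank $n$ on $(\mA^2_T)^{[n]}$, which is smooth of relative dimension $2n$ by \cite{Fo}.

It remains to see that the fibres have dimension $\leq n$. The subschemes of length $l$ of $\mA^2$ supported at a given point form a family of dimension $l-1$ (see \cite{Ia}, and also \cite{Pr} in positive characteristic). Hence the subschemes of a fibre of $\CC$ with multiplicities $l_1,\dots,l_q$ at $q$ points form a family of dimension at most $q+\sum_i(l_i-1)=n$.\endProof

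\beginProof (of Proposition \ref{propSPLIT}). For a planar family, the norm of the equation of the graph of $\CC\to\mP^1$, taken along the universal subscheme, defines a relative divisor of degree $n$ in $\CC^{[n]}\times\mP^1$. It thus defines a morphism $\CC^{[n]}\to(\mP^1)^{[n]}=\mP^n$. Lemmas \ref{lemCURVE} and \ref{lemHILB} now give a chain of flat lci families over $\mP^n$, which starts at the identity of $\mP^n$. It ends at a scheme $Y\sqcup\mP^n\sqcup\mP^n$, where $Y\neq\emptyset$ and the last two components are mapped to one and the same rational point.

Choose a finite morphism $g:X\to\mP^n$ and let $S$ be its fibre over that point. Take the base change of the chain by $g$ and pull back the marking from $X$. Since $g$ is flat, with Gorenstein fibres if $X$ is Gorenstein, we obtain a chain of the required kind. The marking is trivial on $S\times\mP^n$ because it comes from the finite scheme $S$.\endProof

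\section{The Cohen-Macaulay case}\label{secCM}

Fix a type of marking and let $\MC$ be the set of C-equivalence classes $[Z]$ of marked $n$-schemes. Disjoint union makes it a commutative semigroup. A scheme which is given as a finite scheme over a marked scheme will carry the pulled back marking.

If $F$ is an MCM sheaf on an $n$-scheme $Z$, we write $Z\ltimes F$ for the $n$-scheme $\Spec(\CO_Z\oplus F)$, where $F$ is an ideal of square zero. If $F$ has a filtration with MCM quotients, the Rees family shows that $[Z\ltimes F]=[Z\ltimes{\rm gr}(F)]$.

\begin{lemma}\label{lemREES}
Let $f:Z'\to Z$ be a finite morphism of $n$-schemes.

{\rm (a)} If $\CO_Z\to f_*\CO_{Z'}$ is injective with MCM cokernel $Q$, then $[Z']=[Z\ltimes Q]$.

{\rm (b)} For any MCM sheaf $F$ on $Z$ we have $[Z\ltimes F]+[Z']=[Z\ltimes(F\oplus f_*\CO_{Z'})]$.
\end{lemma}

\beginProof For (a), take the Rees family of the filtration with $F_0=\CO_Z$ and $F_1=f_*\CO_{Z'}$. For (b), apply (a) to $(Z\ltimes F)\sqcup Z'\to Z$.\endProof

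In particular, $[Z\ltimes\CO_Z^{\oplus N}]=(N+1)[Z]$.

\begin{prop}\label{propCGROUP}
The semigroup $\MC$ is a group.
\end{prop}

\beginProof Write $x\preceq y$ if $x+z=Ny$ for some $z\in\MC$ and some $N\geq1$. This relation is transitive. We make three observations.

(1) {\it If $f:Z'\to Z$ is finite, then $[Z']\preceq[Z]$.} For $a\gg0$, the sheaf $f_*\CO_{Z'}$ is a quotient of a sum of copies of $\CO_Z(-a)$, and this sum is a subbundle of some $\CO_Z^{\oplus N}$. So $\CO_Z^{\oplus N}$ has a filtration with MCM quotients, one of which is $f_*\CO_{Z'}$. If $F$ is the sum of the other quotients, then $(N+1)[Z]=[Z\ltimes F]+[Z']$ by Lemma \ref{lemREES}~(b).

(2) {\it If $f$ is finite, flat and surjective, then $[Z]\preceq[Z']$.} Let $\CB:=f_*\CO_{Z'}$. The bundle $(\CB\times\CB)/\CO_Z$ is an extension of $F:=(\CB/\CO_Z)^{\oplus2}$ by $\CO_Z$. Lemma \ref{lemREES} gives $2[Z']=[Z\ltimes F]+[Z]$.

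(3) {\it Suppose that the marking $E$ consists of sums of line bundles. Let $E'$ be obtained by replacing one summand $L$ by $L(\pm D)$, where $D$ is an effective Cartier divisor. Then $[Z,E']\preceq[Z,E]$.} Let $\CZ$ be the blow-up of $Z\times\mA^1$ along $D\times0$, with exceptional divisor $P$. It is Cohen-Macaulay and flat over $\mA^1$. Mark it by the pull-back of $E$, with $L$ replaced by $L(\pm P)$. Its fibre at $1$ is $(Z,E)$. Its fibre at $0$ contains $(Z,E')$ as a closed subscheme, so we may apply (1).

Let $p$ be the class of $\mP^n$ with the trivial marking. We claim that $y\preceq p$ for every $y$. By Lemma \ref{lemCOV}, observation (2) and a Rees family, we may assume that the marking of $y$ consists of sums of line bundles. Every line bundle is a difference of effective Cartier divisors, so by (3) we may assume that the marking is trivial. The claim then follows from (1), applied to a finite morphism to $\mP^n$.

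If $S$ is finite of length $l$, then $[S\times\mP^n]=lp$ by Lemma \ref{lemREES}. Repeated use of Proposition \ref{propSPLIT} thus shows that any $x$ can be written as $x'+Np$, for any $N\geq 1$. Combined with the claim, this shows that the equation $x=y+z$ has a solution $z$ for all $x,y$. A non-empty commutative semigroup with this property is a group.\endProof

\beginProof (of Theorem \ref{theorMT} (a)). Set
$$\alpha(Z,F;E):=[Z\ltimes F]-[Z]\in\MC.$$
Let $f:Z'\to Z$ be finite and let $F,F'$ be MCM sheaves on $Z,Z'$. By Lemma \ref{lemREES}~(b),
\begin{align*}
[Z\ltimes F]+[Z'\ltimes F']&=[Z\ltimes(F\oplus f_*F'\oplus f_*\CO_{Z'})]\\
&=[Z\ltimes(F\oplus f_*F')]+[Z'].
\end{align*}
Taking $f={\rm Id}$ gives (i), and taking $F=0$ gives (ii). Property (iii) holds because $Z\ltimes F$ can be formed in families. So $\alpha$ is an invariant in case (C). Since $\alpha(X,\CO_X;E)=[X]$, Proposition \ref{propINV} shows that $[X]$ is determined by the numbers $\chi(X,\rho(E))$.\endProof

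\section{The Gorenstein case}\label{secGOR}

Fix a type for $E$ and let $\MG$ be the semigroup of G-equivalence classes of marked Gorenstein $n$-schemes. In this section, square brackets denote classes in $\MG$. The auxiliary Cohen-Macaulay schemes will be marked by $(K,E)$, where $K$ is an additional line bundle. For an MCM sheaf $F$ on such a scheme $Z$, we write
$$F^\dagger:=\rHom(F,\omega_Z\otimes K^{-1}).$$

\subsection{Symmetric forms}

A {\it form} on an $n$-scheme $Z$ is an MCM sheaf $F$ with a symmetric bilinear map $q:F\times F\to\CO_Z^\dagger$ which induces an isomorphism $F\simeq F^\dagger$. Forms have orthogonal sums and finite direct images.

A {\it trace} on a finite $\CO_Z$-algebra $\CB$ is a linear map $\tau:\CB\to\CO_Z^\dagger$ such that $(b,b')\mapsto\tau(bb')$ makes $\CB$ into a form. If a trace exists, then $\rHom(\CB,\omega_Z)\simeq\CB\otimes K$ as $\CB$-modules. So $\Spec(\CB)$ is Gorenstein, and its dualising sheaf is the pull-back of $K$.

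To a form $F$ we attach the scheme
$$\Gamma(Z,F):=\Spec(\CO_Z\oplus F\oplus\CO_Z^\dagger).$$
The algebra is graded in degrees $0,1,2$, and the product of two elements of degree $1$ is given by $q$. The projection onto $\CO_Z^\dagger$ is a trace, so $\Gamma(Z,F)$ is a Gorenstein $n$-scheme. We mark it by $E$. The construction can be carried out in families, using the relative dualising sheaf.

\begin{prop}\label{propGGROUP}
The semigroup $\MG$ is a group.
\end{prop}

\beginProof The map $Z\mapsto[\Gamma(Z,0)]$ defines a homomorphism to $\MG$ from the group $\MC$ of $n$-schemes marked by $(K,E)$. Its image $I$ is a group. If $Y$ is Gorenstein and $K=\omega_Y$, then $\Gamma(Y,0)=Y\times\Spec(k[w]/(w^2))$, which is joined to $Y\sqcup Y$ by the family $w(w-t)=0$. So $2y\in I$ for all $y\in\MG$.

Now let $x,y\in\MG$. Proposition \ref{propSPLIT} gives $x=x'+2y'$ for some $x',y'$. There is a $z\in I$ with $2y'=2y+z$, and then $x=y+(x'+y+z)$.\endProof

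\begin{lemma}\label{lemGREES}
Let $F$ be a form on $Z$ and let $\CB\neq0$ be a finite $\CO_Z$-algebra with a trace $\tau$. Then
$$[\Gamma(Z,F)]+[\Spec(\CB)]=[\Gamma(Z,F\perp\CB)].$$
\end{lemma}

\beginProof Let $\CA:=(\CO_Z\oplus F\oplus\CO_Z^\dagger)\times\CB$. Define a surjection $\theta:\CA\to\CO_Z^\dagger$ by
$$\theta((a,x,c),b):=c+\tau(b)-a\tau(1).$$
We have $\theta(1)=0$, so
$$\CA_0:=\CO_Z\cdot1\ \subseteq\ \CA_1:=\ker(\theta)\ \subseteq\ \CA_2:=\CA$$
is a multiplicative filtration. The map $(x,b)\mapsto((0,x,-\tau(b)),b)$ identifies $F\oplus\CB$ with $\CA_1/\CA_0$. The value of $\theta$ on the product of two such elements is $q(x,x')+\tau(bb')$. Hence $\Spec({\rm gr}(\CA))=\Gamma(Z,F\perp\CB)$, and the Rees family gives the result.\endProof

For a form $F$ on $Z$, set
$$\langle F\rangle:=[\Gamma(Z,F)]-[\Gamma(Z,0)]\in\MG.$$
This class is constant in flat families of forms. For an MCM sheaf $N$, we write $h(N):=\langle N\oplus N^\dagger\rangle$, where the sum carries the hyperbolic form.

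\begin{lemma}\label{lemFORMS}
{\rm (a)} The class $\langle F\rangle$ is additive in orthogonal sums and invariant under finite direct images.

{\rm (b)} If $\CO_Z$ is given the structure of a form, then $\langle\CO_Z\rangle=[Z]$.

{\rm (c)} The function $h$ is additive in exact sequences of MCM sheaves.

{\rm (d)} Let $N\subseteq N'\subseteq F$ be subsheaves of a form, with $N$ MCM and $q(N,N')=0$. Suppose that $q$ induces an isomorphism $F/N'\simeq N^\dagger$ and makes $N'/N$ into a form. Then $\langle F\rangle=\langle N'/N\rangle+h(N)$.
\end{lemma}

\beginProof (a) Let $f:Z'\to Z$ be finite and let $F'$ be a form on $Z'$. The structure sheaves of $\Gamma(Z',0)$ and $\Gamma(Z',F')$ give $\CO_Z$-algebras with traces. If $\CB$ is the first, the form underlying the second is $f_*F'\perp\CB$. Two applications of Lemma \ref{lemGREES} give
$$[\Gamma(Z,F)]+[\Gamma(Z',F')]=[\Gamma(Z,F\perp f_*F')]+[\Gamma(Z',0)].$$
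Thus $\langle F\rangle+\langle F'\rangle=\langle F\perp f_*F'\rangle$, which contains both assertions.

(b) Apply Lemma \ref{lemGREES} with $F=0$ and $\CB=\CO_Z$.

(c) Use (a) and the hyperbolic form of the Rees family of the exact sequence.

(d) The Rees family $t^{-1}N[t]+N'[t]+tF[t]$ is paired into $\CO_Z^\dagger[t]$ by $q$. Its fibre at $0$ is the orthogonal sum of $N'/N$ and the hyperbolic form of $N$.\endProof

\subsection{Cokernels of symmetric maps}

Let $Y$ be an $(n+1)$-scheme marked by $(K,E)$ and let $G$ be an MCM sheaf on $Y$. A {\it lattice} in $G$ is an MCM subsheaf $G'$ which coincides with $G$ at the generic points of $Y$. The quotient $G/G'$ is then annihilated by the equation of an ample effective Cartier divisor $Z$. This divisor is an $n$-scheme, and $G/G'$ is MCM on it by the depth lemma. We have $\omega_Z=\omega_Y(Z)/\omega_Y$ and
\begin{equation}
G'^\dagger/G^\dagger=\rExt^1_Y(G/G',\omega_Y\otimes K^{-1})=(G/G')^\dagger,\label{eqDUAL}
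\end{equation}
where the last dual is taken on $Z$.

Call a symmetric map $\phi:G'\to G'^\dagger$ {\it regular} if it is bijective at the generic points of $Y$. It then exhibits $G'$ as a lattice in $G'^\dagger$. By \eqref{eqDUAL}, the symmetric pairing
$$(x,y)\mapsto x(\phi^{-1}y)\ \bmod\ \omega_Y\otimes K^{-1}$$
makes $\coker(\phi)$ into a form on any divisor $Z$ as above which annihilates it. Two such divisors are contained in their sum. So by Lemma \ref{lemFORMS}~(a), the classes $\langle\coker(\phi)\rangle$ and $h(G/G')$ do not depend on $Z$.

\begin{prop}\label{propBOUND}
Let $(Y,G)$ be admissible in the sense of case {\rm (G)}. There exists a lattice $G'\subseteq G$ with a regular symmetric map $\phi$. The class
$$\partial(Y,G;K,E):=\langle\coker(\phi)\rangle-h(G/G')\in\MG$$
does not depend on $(G',\phi)$, and $\partial$ is an invariant of dimension $n+1$ in case {\rm (G)}.
\end{prop}

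\beginProof {\it Existence.} We carry out the construction in a family $(\CY,G)$ over $T$, near two admissible fibres. For a single pair, take the constant family. Let $\Sigma$ be the finite set of generic points of the two fibres, and let $H$ be ample on $\CY$.

By flatness, $G$ is free and $\omega_{\CY/T}$ is invertible at each point of $\Sigma$. So at each of these points there is a symmetric isomorphism $G\simeq G^\dagger$. For $a\gg0$, the coherent sheaf of symmetric maps $G\otimes H^{-a}\to(G\otimes H^{-a})^\dagger$ is globally generated. Since $k$ is infinite, it has a global section $\phi$ which is bijective at all the points of $\Sigma$. We may also choose a section of $H^{a}$ which vanishes at no point of $\Sigma$. It defines a map $\iota:G\otimes H^{-a}\to G$. On the two fibres, $\iota$ is the inclusion of a lattice and $\phi$ is regular.

{\it Variation in families.} Consider any two maps $\iota:G'\to G$ and $\phi:G'\to G'^\dagger$ of $T$-flat, fibrewise MCM sheaves, with $\phi$ symmetric, which are bijective at the points of $\Sigma$. They are injective on the two fibres. After shrinking $T$, they are thus injective with $T$-flat cokernels. These cokernels are annihilated by a section of a power of $H$ which vanishes at no point of $\Sigma$. After shrinking $T$ again, its zero scheme $\CZ$ is a relative Cartier divisor. The pairing on $\coker(\phi)$ is defined over $T$, with values in $\omega_{\CZ/T}\otimes K^{-1}$. Hence $\langle\coker(\phi)\rangle$ and $h(\coker(\iota))$ each take the same value on the two fibres.

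{\it Independence of the choices.} If $\phi_0,\phi_1$ are regular symmetric maps on the same lattice, the last paragraph applies to $(1-t)\phi_0+t\phi_1$. It shows that $\langle\coker(\phi_0)\rangle=\langle\coker(\phi_1)\rangle$.

Next, let $G''\subseteq G'$ be a smaller lattice and let $\phi''$ be the restriction of $\phi$. We have
$$G''\subseteq G'\subseteq G'^\dagger\subseteq G''^\dagger.$$
In view of \eqref{eqDUAL}, Lemma \ref{lemFORMS}~(d) applies to $N=G'/G''$ and $N'=G'^\dagger/G''$ in $\coker(\phi'')$. Together with part (c) of that lemma, it gives
\begin{align*}
\langle\coker(\phi'')\rangle&=\langle\coker(\phi)\rangle+h(G'/G''),\\
h(G/G'')&=h(G/G')+h(G'/G'').
\end{align*}
So $\partial$ is unchanged on passing to $G''$. Any two lattices contain a common lattice $G(-Z)$, and thus $\partial$ is well defined.

{\it The axioms.} Property (iii) follows from the first two paragraphs, and (i) follows by taking direct sums of lattices and of maps. For (ii), let $f:Y'\to Y$ be finite and let $(G',\phi)$ be a choice made on $Y'$. The functor $f_*$ is exact and commutes with $\dagger$, so $(f_*G',f_*\phi)$ is a possible choice on $Y$. Take $Z\subseteq Y$ so large that the Cartier divisor $f^{-1}(Z)$ annihilates both cokernels. The forms obtained on $Z$ are then the direct images of those on $f^{-1}(Z)$, and we conclude by Lemma \ref{lemFORMS}~(a).\endProof

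\beginProof (of Theorem \ref{theorMT} (b)). Let $(X,E)$ be a marked Gorenstein $n$-scheme. Set
$$Y:=X\times\mP^1,\qquad K:=\omega_X\boxtimes\CO(1),\qquad G:=\CO_X\boxtimes\CO(-2),$$
and pull back $E$ to $Y$. Then $\omega_Y\otimes K^{-1}=\CO_X\boxtimes\CO(-3)$, so that $G^\dagger=\CO_X\boxtimes\CO(-1)$. A linear form vanishing at $0\in\mP^1$ defines a regular symmetric map $G\to G^\dagger$, whose cokernel is the structure sheaf of $X\times0$. By Lemma \ref{lemFORMS}~(b),
$$[X]=\partial(Y,G;K,E).$$
The pair $(Y,G)$ is good. By Propositions \ref{propINV} and \ref{propBOUND}, there are finitely many elements $u_{m,\rho}\in\MG$, independent of $(X,E)$, such that
\begin{align*}
[X]&=\sum_{m\geq0,\,\rho}\chi(Y,G\otimes K^{\otimes m}\otimes\rho(E))\,u_{m,\rho}\\
&=\sum_{m\geq0,\,\rho}(m-1)\,\chi(X,\omega_X^{\otimes m}\otimes\rho(E))\,u_{m,\rho}.
\end{align*}
Hence $[X]$ is determined by the numbers in the theorem.\endProof

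\section{Numerical consequences}\label{secCOR}

\beginProof (of Corollary \ref{corPOL}). Both maps are injective by Theorem \ref{theorMT}. They are homomorphisms of groups by Propositions \ref{propCGROUP} and \ref{propGGROUP}. Since $\chi(\mP^n,\CO)=1$, this proves (a).

In (b), Serre duality shows that $P_X$ has the stated symmetry. It remains to prove surjectivity. The dualising sheaf of $\Gamma(Z,F)$ is the pull-back of $K$, so the polynomial of the class $\langle F\rangle$ is $\chi(Z,F\otimes K^{\otimes m})$. Let $(Y,G)$ be a good pair of dimension $n+1$ marked by $K$, and set $Q(m):=\chi(Y,G\otimes K^{\otimes m})$. By \eqref{eqDUAL} and Serre duality, the polynomial of $\partial(Y,G;K)$ is
$$\chi(Y,G^\dagger\otimes K^{\otimes m})-\chi(Y,G\otimes K^{\otimes m})=(-1)^{n+1}Q(1-m)-Q(m).$$
The pairs \eqref{eqSTD} show that such polynomials $Q$ generate $\Lambda_{n+1,1}$. So the right-hand side lies in the image of $\MG$ for every $Q\in\Lambda_{n+1,1}$. Given $P$ as in the statement, take $Q(m):=(m-1)P(m)$. The right-hand side is then $mP(m)-(m-1)P(m)=P(m)$.\endProof

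\beginProof (of Corollary \ref{corCHERN}). The conditions are clearly sufficient. Suppose that $c$ extends to Gorenstein $n$-schemes. Consider a formal integral combination of smooth $n$-schemes whose total polynomial vanishes. Taking disjoint unions, we may write it as $X-X'$, where $X$ and $X'$ are smooth $n$-schemes with $P_X=P_{X'}$. These are G-equivalent, so $c(X)=c(X')$. Since $c$ is additive in disjoint unions, $c(X)$ is thus a $\mQ$-linear function of $P_X$. Any such function is a linear combination of $P_X(0),\dots,P_X(n)$. The Cohen-Macaulay case is proven in the same way, with $\chi(X,\CO_X)$ in place of $P_X$.\endProof

\end{document}
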